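\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\xt}{xt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\tn}{tn}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Extent, radius, and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grove and Markvorsen determined when a closed $n$-manifold with curvature
bounded below and radius at most one can have nearly the $(n+1)$-extent of the
model ball, and showed that in the borderline case it is a sphere. We prove
this without Aleksandrov spaces or limits of manifolds. The main step is a
mod~$2$ degree argument for differences of distance functions. We also give a
short proof of their maximal extent theorem in positive curvature.
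\end{abstract}
\maketitle

A lower curvature bound limits how far apart finitely many points of a manifold
can be, and one expects to recognize the manifolds that come close to the
limit. For two points this is the subject of the maximal diameter theorem
(cf.\ \cite{CE}) and the diameter sphere theorem \cite{GS}. For $q\ge2$ points,
Grove and Markvorsen \cite{GM1,GM2} introduced the \emph{$q$-extent} of a
compact metric space,
\[
\xt_qX=\max_{x_1,\dots,x_q\in X}\binom q2^{-1}\sum_{i<j}d(x_i,x_j).
\]
A tuple attaining the maximum is an \emph{extender}. The \emph{radius}
$\rad X$ is the least radius of a closed ball that covers $X$.

Our aim is to prove the two range and recognition theorems at the center of
\cite{GM1}, its Theorems A and B, by arguments that take place in the manifold
itself. All manifolds are connected and have dimension $n\ge2$.

\section*{Manifolds with large extents}

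Let $S^n_k$ be the simply connected space form of curvature $k$, with base point
$o$, and let $D^n_k(R)$ be its closed $R$-ball about $o$.

\begin{theorem}[Grove--Markvorsen]\label{A}
Let $q\ge2$. A closed Riemannian $n$-manifold with $\sec M\ge1$ satisfies
$\xt_qM\le\xt_qS^n_1$, with equality only if it is isometric to $S^n_1$. Given
$\varepsilon>0$ and $R\in[\pi/2,\pi]$, some metric on $S^n$ has $\sec\ge1$,
$\rad\le R$, and $\xt_q\ge\xt_qS^n_1-\varepsilon$.
\end{theorem}

Smaller radii are more delicate. For $k<(\pi/2)^2$ put $D=D^n_k(1)$, and let
$\ell$ and $r$ be the edge length and the inradius of a regular $n$-simplex
inscribed in $D$. We use the \emph{projective model} of $S^n_k$ (of the open
hemisphere about $o$, if $k>0$). In it geodesics are straight, and
$\exp_o(\rho u)$, $|u|=1$, has coordinates $(\tn\rho)u$. Here, with
$a=\sqrt{|k|}$, the number $\tn\rho$ is $a^{-1}\tan a\rho$, $\rho$, or
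$a^{-1}\tanh a\rho$ according as $k$ is positive, zero, or negative. Thus
$\tn r=(\tn1)/n$. The ratio $\tn1/\tn\frac12$ is $1+1/\cos a$ for $k\ge0$ and
$1+1/\cosh a$ for $k<0$, so
\[
r\le\tfrac12\quad\Longleftrightarrow\quad
k\le k(n):=\Bigl(\arccos\frac1{n-1}\Bigr)^2 .
\]
The main theorem is the following.

\begin{theorem}[Grove--Markvorsen]\label{B}
Consider the closed Riemannian $n$-manifolds $M$ with $\sec M\ge k$ and
$\rad M\le1$.
\begin{enumerate}
\item[(i)] If $k<(\pi/4)^2$, then $\xt_{n+1}M<\xt_{n+1}D$ for each of them.
\item[(ii)] If $k<(\pi/4)^2$, then $\sup_M\xt_{n+1}M=\xt_{n+1}D$ exactly when
$k\le k(n)$.
\item[(iii)] For every $n\ge2$ there is $\varepsilon(n)>0$ such that, when
$k=k(n)$, each $M$ with $\xt_{n+1}M\ge\xt_{n+1}D-\varepsilon(n)$ is
homeomorphic to $S^n$.
\end{enumerate}
\end{theorem}

Note that $k(2)=0$, while $k(n)\ge(\pi/3)^2$ for $n\ge3$. For this reason we do
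not carry the hypothesis $k<(\pi/4)^2$ of \cite{GM1} into (iii). Our proof of
(ii) is the same in all dimensions, and Corollary~\ref{E} shows that it detects
the threshold $k(n)$ for every $n$.

The proof of Theorem~\ref{B} outlined in \cite{GM1}, with details deferred to
\cite{GM2}, passes to a Gromov--Hausdorff limit. Two rigidity theorems for
Aleksandrov spaces and Poincar\'e duality are used to identify the limit as a
doubled simplex, and topological results on convergence lead back to $M$. The
rigidity step has since been extended and revisited (cf.\ \cite{Y,V}), but we
know of no earlier proof that avoids the limit space.

Here no simplex is embedded in any space other than the model. The obstruction
in (ii) is that a map from a closed $n$-manifold to $\mathbb R^n$ cannot have
just one zero, if that zero is nondegenerate. In (iii), the value of $k(n)$
puts every $n\ge3$ within reach of the diameter sphere theorem, and $n=2$
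follows from the Gauss--Bonnet formula.

Two standard facts are used throughout. Given $y\in M$, identify $T_yM$
isometrically with $T_oS^n_k$. A \emph{lift at $y$} of $x\in M$ is a point
$\bar x=\exp_o\xi$, where $\exp_y(t\xi)$, $0\le t\le1$, is a minimal geodesic
from $y$ to $x$. Toponogov's hinge theorem \cite[Theorem 2.2]{CE}, in which only
one side need be minimal, says that if $\sec M\ge k$, then
\begin{equation}\label{hinge}
d(x,\exp_y\eta)\le d(\bar x,\exp_o\eta)
\end{equation}
for all $\eta\in T_yM$ (with $|\eta|\le\pi/\sqrt k$ if $k>0$). In particular,
\emph{lifting at $y$ preserves distances to $y$ and decreases no distance}.
Secondly, by the first variation formula, the one-sided derivative of
$d(p,\cdot)$ at $x\ne p$ in a unit direction $w$ is
\begin{equation}\label{first}
-\max_v\,\langle v,w\rangle ,
\end{equation}
where $v$ runs over the unit directions of minimal geodesics from $x$ to $p$.

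\section*{A second equidistant point}

In the double of the regular simplex, the center of one copy has distance $2r$
from the center of the other, and both are equidistant from the vertices. The
next theorem comes from looking for the second center in $M$.

\begin{theorem}\label{C}
Let $k<(\pi/4)^2$ and $0<\rho<r$. There is an $\varepsilon>0$ with the
following property. If $M$ is a closed $n$-manifold with $\sec M\ge k$, and the
closed unit ball about $p\in M$ contains points $x_0,\dots,x_n$ with average
distance greater than $\ell-\varepsilon$, then $d(p,z)>2\rho$ for some $z\in M$.
\end{theorem}

We need the extenders of $D$. They are known (cf.\ \cite{GM1,V}), and we
include a proof.

\begin{lemma}\label{D}
If $k<(\pi/4)^2$, then $\xt_{n+1}D=\ell$, and the extenders are the vertex sets
of the inscribed regular simplices.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_n$ be an extender. The function $\sum_{j\ge1}d(\cdot,x_j)$ has
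no maximum in the interior of $D$. Indeed, at an $x_j$ its derivatives in two
opposite directions have positive sum, and elsewhere its Laplacian is positive,
because $\diam D<\pi/(2\sqrt k)$ if $k>0$. So $x_0$, and likewise every $x_i$,
has the form $\exp_ou_i$ with $|u_i|=1$. Then
$d(x_i,x_j)=f(\langle u_i,u_j\rangle)$, where according to the sign of $k$
\[
f(t)=\tfrac1a\arccos(\cos^2a+t\sin^2a),\quad\sqrt{2-2t},\quad
\tfrac1a\operatorname{arccosh}(\cosh^2a-t\sinh^2a).
\]
Each is strictly decreasing and strictly concave on $[-1,1]$, the first because
$\cos2a>0$. Since $|\sum u_i|^2\ge0$, the average of the
$\langle u_i,u_j\rangle$, $i<j$, is at least $-1/n$. By Jensen's inequality the
average distance is at most $f(-1/n)=\ell$, with equality exactly when all these
products equal $-1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{D} and the compactness of $D^{n+1}$, we can choose $\varepsilon$
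so that any $n+1$ points of $D$ with average distance greater than
$\ell-\varepsilon$ span a simplex containing $D^n_k(\rho)$ in its interior.
Lifting at $p$ shows that $x_i\ne p$. Move each $x_i$ slightly toward $p$ along
a minimal geodesic. The hypothesis persists, and now each $d(\cdot,x_i)$ is
smooth near $p$. We claim:
\begin{itemize}
\item[$(*)$] \emph{If $d(y,x_i)\le1$ for all $i$ and $0<d(y,z)\le2\rho$, then
$d(z,x_i)<d(y,x_i)$ for some $i$.}
\end{itemize}
To see this, lift at $y$. The midpoint of $o$ and $\bar z$ lies in
$D^n_k(\rho)$, hence in the interior of the simplex spanned by the $\bar x_i$.
So the perpendicular bisector of $o$ and $\bar z$ has a vertex $\bar x_i$
strictly on the side of $\bar z$, and
$d(z,x_i)\le d(\bar z,\bar x_i)<d(o,\bar x_i)=d(y,x_i)$.

Now suppose that all of $M$ lies within $2\rho$ of $p$. Put
\[
h_i(z)=d(z,x_i)-d(p,x_i),\qquad
\Phi=(h_1-h_0,\dots,h_n-h_0)\colon M\to\mathbb R^n .
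\]
If $\Phi(z)=0$ and $z\ne p$, the $h_i(z)$ have a common value $h$. By $(*)$ with
$y=p$, we have $h<0$. But then $z$ is within $1$ of every $x_i$, so $(*)$ applies
with $p$ and $z$ interchanged and gives $h>0$. Thus $p$ is the only zero of
$\Phi$.

The gradient of $h_i$ at $p$ is $-u_i$, where $u_i$ is the direction to $x_i$.
Since $o$ is interior to the simplex of lifts at $p$, the $u_i$ satisfy only one
linear relation up to scale, and its coefficients are positive. Hence the
$u_i-u_0$ are independent and $d\Phi_p$ is invertible. So $\Phi/|\Phi|$ has
degree $\pm1$ on a small sphere about $p$. But it extends over the exterior of
that sphere, a compact manifold bounded by it, so its degree is even. This is a
contradiction.
\end{proof}

Distance functions and their differences are familiar as local coordinates
(cf.\ \cite{BGP,I}). What matters here is that $(*)$ reaches out to the sharp
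distance $2r$.

\begin{proof}[Proof of Theorem~\ref{B}\,{\rm(i)} and of necessity in {\rm(ii)}]
Choose $p$ with $d(p,\cdot)\le1$, and lift an extender $x_0,\dots,x_n$ of $M$ at
$p$. This gives $\xt_{n+1}M\le\ell$. If equality holds, every choice of lifts is
an inscribed regular simplex. Then $d(p,x_0)=1$, and the directions $u_i$ of any
minimal geodesics from $p$ to the $x_i$ satisfy $u_0=-(u_1+\dots+u_n)$. So only
one minimal geodesic joins $p$ to $x_0$. By \eqref{first}, $d(p,\cdot)$ exceeds
$1$ just beyond $x_0$, which is impossible.

If $k>k(n)$, then $r>\frac12$, and Theorem~\ref{C} with $\rho=\frac12$ gives
$\xt_{n+1}M\le\ell-\varepsilon$ for all $M$ in the class.
\end{proof}

\section*{Thin convex hypersurfaces}

The examples for (ii) are those of \cite{GM1}, namely smoothed doubles of a
simplex. We give them by an equation.

\begin{proof}[Proof of sufficiency in Theorem~\ref{B}\,{\rm(ii)}]
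Let $k\le k(n)$ and $R<1$. A regular simplex $P$ inscribed in $D^n_k(R)$ has
inradius $r'<\frac12$, so $L=\max(R,2r')<1$. In the projective model of
$S^{n+1}_k$, with coordinates $(x,t)\in\mathbb R^n\times\mathbb R$, write
$P=\{t=0,\ \lambda_0(x)\le1,\dots,\lambda_n(x)\le1\}$ with $\lambda_i$ linear.
For large $m$ let
\[
M_m=\Bigl\{(x,t):\ \sum_ie^{m(\lambda_i(x)-1)}+m^2t^2=1\Bigr\}.
\]
The left side is strictly convex and is less than $1$ at the origin. So $M_m$ is
a smooth convex sphere, and $\sec M_m\ge k$ by the Gauss equation.

The sphere $M_m$ consists of the graphs of $\pm g_m$ over a convex set
$\Omega_m\subset P$, where $g_m$ is concave, $0\le g_m\le1/m$, and $g_m=0$ on
$\partial\Omega_m$. The sets $\Omega_m$ exhaust the interior of $P$, so $M_m$
contains points converging to the vertices of $P$. Intrinsic distances dominate
ambient ones. Hence $\liminf\xt_{n+1}M_m$ is at least the edge length of $P$,
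which tends to $\ell$ as $R\to1$.

It remains to show that $\rad M_m\le1$ for large $m$. Along a segment in
$\Omega_m$ the total variation of $g_m$ is at most $2/m$, so the curve over it in
either graph is longer by at most $O(1/m)$. Thus the upper graph lies within
$R+O(1/m)$ of its point $p$ over $o$.

For the lower graph, let $y\in\Omega_m$. It lies in the cone from $o$ over some
facet of $P$. Let $o'$ be the mirror image of $o$ in the hyperplane of that facet.
The closed $L$-ball about $o'$ is convex and contains the vertices of the cone,
so $d(o',y)\le L$. The segment $o'y$ meets the hyperplane in a point $b$, and
$d(o,b)+d(b,y)\le L$. By the triangle inequality this remains true when $b$ is
replaced by the point where the segment $ob$ leaves $\Omega_m$. Following $ob$
in the upper graph and $by$ in the lower one, we get
$\rad M_m\le L+O(1/m)<1$.
\end{proof}

\section*{Recognizing the sphere}

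The diameter sphere theorem \cite{GS} states that a closed manifold with
$\sec\ge1$ and $\diam>\pi/2$ is homeomorphic to a sphere. It is mentioned in
\cite{GM1} in connection with Theorem~\ref{A}. A computation shows that it
applies to Theorem~\ref{B} as well.

\begin{proof}[Proof of Theorem~\ref{B}\,{\rm(iii)} for $n\ge3$]
Rescale so that the curvature bound is $1$. Then $D$ has radius $a$, where
$\cos a=1/(n-1)$. Since $\diam M\ge\xt_{n+1}M$, it suffices to show that
$\xt_{n+1}D>\pi/2$. The edge of the inscribed regular simplex has cosine
\[
\cos^2a-\frac{\sin^2a}n=\frac{3-n}{(n-1)^2},
\]
which is negative for $n\ge4$. For $n=3$ take the four points of $\partial D$ in
the directions $\pm e_1,\pm e_2$, with $e_1,e_2$ orthonormal. Two of their
distances are $2\pi/3$. The other four are $\arccos\frac14>5\pi/12$, since
$\cos(5\pi/12)=(\sqrt6-\sqrt2)/4>\frac14$. So the average exceeds $\pi/2$.
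\end{proof}

For surfaces we borrow two devices. The points $x_i$ below are chosen as in
Ekeland's variational principle \cite{E}, and a short closed geodesic is
excluded by the hinge comparison behind Cheeger's lemma \cite{C}.

\begin{proof}[Proof of Theorem~\ref{B}\,{\rm(iii)} for $n=2$]
Here $k=0$ and $\ell=\sqrt3$. If the assertion fails, there is a sequence of
closed surfaces $M$, not simply connected and with curvature $K\ge0$, containing
points $p,y_0,y_1,y_2$ such that $d(p,\cdot)\le1$ and the average distance of
the $y_i$ tends to $\sqrt3$. We suppress the index of the sequence. By
Lemma~\ref{D}, any lifts at $p$ of such a triple are $o(1)$-close to an
equilateral triangle inscribed in the unit circle. In particular
$d(p,y_i)\to1$ and $d(y_i,y_j)\to\sqrt3$ for $i\neq j$.

\emph{There is a closed geodesic of length $o(1)$.} Let $x_i$ maximize
$d(p,\cdot)-\frac13d(y_i,\cdot)$. Then $d(x_i,y_i)\le3(1-d(p,y_i))\to0$, so the
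preceding remarks apply to the $x_i$. At $x_i$ the derivative of $d(p,\cdot)$ is
at most $\frac13$ in every unit direction. By \eqref{first}, every direction is
within $\arccos(-\frac13)<5\pi/8$ of a minimal geodesic to $p$. We can therefore
choose finitely many minimal geodesics from $p$ to $x_i$ so that the sectors
between them at $x_i$ have angles less than $5\pi/4$.

Let $G$ be the union of the chosen geodesics for $i=0,1,2$. Any three of them,
one for each $i$, leave $p$ at mutual angles $2\pi/3+o(1)$. Hence two with the
same end make an angle $o(1)$ at $p$, and eventually all sectors at $p$ have
angles less than $3\pi/4$. Minimal geodesics leaving $p$ in different directions
can meet again only at a common end, so $G$ is an embedded graph.

Cut $M$ along $G$. On the boundary of each piece $F$ the corners alternate
between $p$ and the $x_i$, so two consecutive interior angles $\theta$ have sum
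less than $2\pi$. By the Gauss--Bonnet formula,
\[
2\pi\chi(F)=\int_FK+\sum(\pi-\theta)>0 .
\]
Thus each piece is a disk, and $\pi_1(G,p)\to\pi_1(M,p)$ is onto. The first
group is generated by the loops formed by two edges $c,c'$ with the same end, so
one such loop is essential in $M$. By \eqref{hinge}, $d(c(t),c'(t))=o(1)$
uniformly in $t$. Joining $c(t)$ to $c'(t)$ at closely spaced times writes this
loop as a product of conjugates of loops of length $o(1)$. So a shortest
essential loop in $M$, which is a closed geodesic, has length $s=o(1)$.

\emph{There is no such geodesic.} Lift at a point $b$ of it, and let $e$ be its
unit tangent there. Since $\exp_b(\pm se)=b$, inequality \eqref{hinge} gives
$|\bar x|\le|\bar x\mp se|$, that is, $|\langle\bar x,e\rangle|\le s/2$, for
every $x\in M$. After passing to a subsequence and renumbering, the lifts of
$p,x_0,x_1,x_2$ therefore converge to points $t$ and $t_0<t_1<t_2$ of the line
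$e^\perp=\mathbb R$, with
\[
|t|\le1,\qquad|t_i|\le2,\qquad|t-t_i|\ge1,\qquad t_{i+1}-t_i\ge\sqrt3 .
\]
It follows that $t_0\le2-2\sqrt3<-1$, and likewise $t_2>1$. So $t$ lies in one
of the two gaps, and that gap has length at least $2$. Hence
\[
\lim\bigl(d(b,x_0)+d(b,x_2)\bigr)=t_2-t_0\ge2+\sqrt3 .
\]
Now lift at $p$ instead. Along a further subsequence $\bar b\to w$ and
$\bar x_i\to u_i$, where $|w|\le1$, $|u_i|=1$, and $u_0+u_1+u_2=0$. The same
limit is then at most
\[
|w-u_0|+|w-u_2|\le\sqrt{2|w-u_0|^2+2|w-u_2|^2}
=2\sqrt{|w|^2+1+\langle w,u_1\rangle}\le2\sqrt3 .
\]
Since $2\sqrt3<2+\sqrt3$, this is a contradiction. The proof of
Theorem~\ref{B} is complete.
\end{proof}

The round sphere is also recognized by lifting. We compute its extents by
counting points in hemispheres, as in \cite[\S3]{BDM}. The classification of its
extenders is not needed.

\begin{proof}[Proof of Theorem~\ref{A}]
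A random hemisphere of $S^n_1\subset\mathbb R^{n+1}$ contains exactly one of two
points at distance $d$ with probability $d/\pi$. If it contains $N$ of $q$ given
points, the sum of their distances is therefore
$\pi\,\mathbb E[N(q-N)]\le\pi\lfloor q^2/4\rfloor$. Equality holds when the points
are divided as evenly as possible between two antipodes. It fails when they lie
in an open hemisphere, for then $N=q$ with positive probability. So the convex
hull of every extender contains the origin of $\mathbb R^{n+1}$.

Lifting gives $\xt_qM\le\xt_qS^n_1$. Suppose that $x_1,\dots,x_q\in M$ achieve
equality. Their lifts at any point $y$ then form an extender, with Gram matrix
$(\cos d(x_i,x_j))$ independent of $y$. So one relation
$\sum\alpha_i\bar x_i=0$, with $\alpha_i\ge0$ and, say, $\alpha_1>0$, holds for
all $y$. Taking the inner product with $o$ gives $\sum\alpha_i\cos d(x_i,y)=0$
for all $y\in M$. Now lift at $x_1$. For $|\eta|\le\pi$, \eqref{hinge} gives,
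term by term,
\[
0=\sum\alpha_i\cos d(x_i,\exp_{x_1}\eta)\ \ge\
\sum\alpha_i\langle\bar x_i,\exp_o\eta\rangle=0 .
\]
Equality in the first term says that every geodesic $c$ from $x_1$ is minimal up
to length $\pi$.

We finish as in the maximal diameter theorem. For a parallel unit normal field
$E$ along $c$, the index of $(\sin t)E$ is
$\int_0^\pi(1-\sec(c',E))\sin^2t\,dt\ge0$, so $\sec(c',E)\equiv1$. By the Jacobi
equation, the open $\pi$-ball about $x_1$ is isometric to $S^n_1$ minus a point.
This ball is dense in $M$. So $M$ has constant curvature $1$ and at least the
volume of $S^n_1$, and hence is $S^n_1$.

For the examples, fix $\rho<\pi/2$ and take the ellipsoid
$m^2|x|^2+t^2/\tan^2\rho=1$ in the projective model of $S^{n+1}_1$. It is convex,
so $\sec\ge1$. From a point of the waist $t=0$ we can reach any point by moving
along the waist and then along a meridian. Thus $\rad\le\rho+O(1/m)\le\pi/2$ for
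large $m$. The two tips are at least $2\rho$ apart, so
$\xt_q\ge(2\rho/\pi)\xt_qS^n_1$. Let $\rho\to\pi/2$.
\end{proof}

We close with a version of Theorem~\ref{B}\,(i) and (ii) whose range of
curvatures contains $k(n)$ for every $n$. As in \cite{GM1}, let $2\pack_qX$ be
the maximum, over all $q$-tuples in $X$, of the least mutual distance.

\begin{corollary}\label{E}
Let $k<(\pi/2)^2$. Every closed $n$-manifold with $\sec M\ge k$ and $\rad M\le1$
satisfies $2\pack_{n+1}M<\ell$, and this bound is optimal exactly when
$k\le k(n)$.
\end{corollary}

\begin{proof}
The examples $M_m$ were constructed for all $k\le k(n)$ and serve here too. The
proofs of Theorem~\ref{C} and Theorem~\ref{B}\,(i) used the bound $(\pi/4)^2$
only through Lemma~\ref{D}, and otherwise used only that the average is a
continuous nondecreasing function of the distances. It is therefore enough to
prove Lemma~\ref{D} for the least distance, which is the equality case of Jung's
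classical estimate.

For $k\le0$ this follows from the lemma itself. For $k>0$, rescale to the unit
sphere, so that $D$ has radius $a<\pi/2$ and
$\cos\ell=\cos^2a-\frac1n\sin^2a$. If $x_0,\dots,x_n\in D$ have all mutual
distances at least $\ell$, then
\[
(n+1)^2\cos^2a\le\Bigl\langle\sum x_i,o\Bigr\rangle^2\le\Bigl|\sum x_i\Bigr|^2
\le(n+1)(1+n\cos\ell)=(n+1)^2\cos^2a .
\]
So all $x_i$ lie on $\partial D$ and all their mutual distances equal $\ell$.
\end{proof}

\end{document}
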